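# Torsion of every prime order in the Y-filtration on homology cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every prime $p$ the graded quotients of the $Y$-filtration on homology cylinders have $p$-torsion in infinitely many degrees. We also prove that for every odd prime $p$ the kernel of the clasper surgery map has $p$-torsion in infinitely many degrees. Both results are quantitative and hold in every positive genus.

## 1. Introduction

Let $g\ge1$, and let $\mathcal{IC}$ be the monoid of homology cylinders over $\Sigma_{g,1}$, with unit $\mathbf 1=\Sigma_{g,1}\times[-1,1]$. Put $\mathrm{gr}_n=Y_n\mathcal{IC}/Y_{n+1}$.

Let $\mathcal A^c_n=\bigoplus_\ell\mathcal A^c_{n,\ell}$ be the $\mathbb Z$-module of connected Jacobi diagrams of degree $n$ with legs colored by $\{1^\pm,\dots,g^\pm\}$. The *degree* is the number of trivalent vertices, and $\ell$ is the number of *loops*, that is, the first Betti number. The surgery map
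$$\mathfrak s_n:\mathcal A^c_n\to \mathrm{gr}_n$$
is onto for $n\ge2$ [H] and is a rational isomorphism [CHM]. What remains to be understood over $\mathbb Z$ are the finite groups $\operatorname{tor}\mathrm{gr}_n$ and $\ker\mathfrak s_n$.

**Previous results.**

- The main theorem of Nozaki, Sato and Suzuki [NSS1, Theorem 1.1] computes the mod $\mathbb Z$ reduction of the degree $n+1$ part of the LMO functor on $\mathrm{gr}_n$. Its values have order at most 2. They use it to detect 2-torsion in odd degrees (see also [CST]) and to determine $\operatorname{tor}\mathrm{gr}_3$ and $\ker\mathfrak s_3$, which are nonzero 2-groups.
- Further elements of order 2 in the kernel are found in [NSS2].
- In [NSS3] the formula is extended to degree $n+2$. It yields $\operatorname{tor}\mathrm{gr}_6\cong(\mathbb Z/3)^r$ with $\binom{2g}2\le r\le4g^2$.
- Faes, Massuyeau and Sato [FMS] give an $\mathrm{Sp}$-equivariant refinement, with lower bounds for the 2-torsion in odd degrees.

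As far as I know, no element of prime order $p\ge5$ was known in any $\mathrm{gr}_n$, and no nonzero element of odd order was known in any $\ker\mathfrak s_n$. We show that both phenomena found in [NSS1] at the prime 2 occur at every prime.

Let $e_n$ be the exponent of $\operatorname{tor}\mathrm{gr}_n$, and let $v_p$ be the $p$-adic valuation.

**Theorem A.** *There is an absolute constant $c$ such that for all $g\ge1$, all primes $p$ and all $N$,*
$$v_p(e_1e_2\cdots e_N)\ \ge\ \frac N{p-1}-c .$$
*Moreover:*

1. *For every prime $p$, the group $Y_n\mathcal{IC}/Y_{n+1}$ has an element of order $p$ for infinitely many $n$.*
2. *For all but finitely many $p$, it has one for some $n\le49p+47$.*
3. *$e_1\cdots e_N\ge N!/4^{cN}$.*

Let $C_d=(\mathrm{Sym}^d\,\mathbb Z^3)_{SL_3(\mathbb Z)}$ be the group of coinvariants. It is finite for $d\geq1$, because $\mathrm{Sym}^d\,\mathbb Q^3$ is irreducible and nontrivial.

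**Theorem B.** *For all $g\ge1$, all odd primes $p$ and all $N$,*
$$\sum_{n\le N}v_p\,|\ker\mathfrak s_n|\ \ge\sum_{d\le N-4,\ d\text{ odd}}v_p\,|C_d| .$$
*The right side is positive for $N\ge3p^3$, and it is at least $c_pN^3$ for some $c_p>0$ and all large $N$. Hence $\ker\mathfrak s_n$ has an element of order $p$ for some $n\le3p^3$, and for infinitely many $n$.*

Together with [NSS1], Theorem B shows that the rational isomorphism of [CHM] fails over every proper subring of $\mathbb Q$. Both proofs are counting arguments, so they give ranges of degrees and do not identify individual degrees.

**Method and credit.** For Theorem A we replace the mod $\mathbb Z$ reduction of the LMO functor by reductions mod $p^k$ of the LMO invariant of a $p$-fold branched cover. Over $\mathbb Q$ such invariants were studied in [K, GK], and Kricker showed that they are not finite type invariants of knots. We prove that the reductions we use are of finite type for $Y$-surgery (Proposition 3.3). We evaluate them on a clasper realization of Patureau-Mirand's element in the kernel of the hair map [PM], which comes from Vogel's zero divisor [V].

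Theorem B uses the null claspers and beaded diagrams of Garoufalidis and Rozansky [GR]. It also uses an integral refinement of the theorem of Moskovich and Ohtsuki [MO] that one-color 3-loop diagrams with an odd number of legs vanish rationally.

## 2. Quoted results

### Claspers [H, GGP]

A *Y-graph* is a graph clasper with one node, and a *Y-link* is a disjoint union of Y-graphs. The loops of a graph clasper are those of its underlying uni-trivalent graph.

An edge may be cut by inserting a *Hopf pair*, a small 0-framed Hopf link of leaves. This turns a graph clasper with $n$ nodes into a Y-link with $n$ components. If the clasper is connected, surgery on any proper subset of these components is trivial. Surgery on a Y-graph preserves homology and linking numbers.

For a Y-link $G=G_1\cup\dots\cup G_n$ in a 3-manifold $U$, put
$$[U;G]=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\,U_{G_J},\qquad G_J=\bigcup_{i\in J}G_i .$$
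Let $\mathcal F_n(U)$ be the span of the brackets with at least $n$ components. This is the usual Goussarov–Habiro filtration, because $[U_{G'};G]=\sum_{G''\subset G'}[U;G\cup G'']$. If $M$ is $Y_n$-equivalent to $U$, then $M-U\in\mathcal F_n(U)$.

The following relations hold [GGP, §4], the first three for a Y-graph $G$ modulo $\mathcal F_2(U)$.

- **(L1)** $[U;G]$ is unchanged when an edge is band-summed with a framed knot.
- **(L2)** $[U;G]$ changes sign under a half twist of an edge. With (L1), this gives the AS relation.
- **(L3)** $[U;G]$ is additive when a leaf is cut into two leaves along an arc.
- **(L4)** Claspers with two nodes satisfy the IHX relation modulo $\mathcal F_3(U)$.

### The LMO functor [CHM]

The functor $\widetilde Z$ on Lagrangian $q$-cobordisms preserves tensor products and has group-like values. Composition of values is gluing of legs. So $\log\widetilde Z$ of a composite is the sum of the connected diagrams glued from the connected diagrams in the logarithms of the factors. We call the latter diagrams *pieces*. The unit $\eta$ and the counit $\varepsilon$ are sent to the empty diagram. For $M\in\mathcal{IC}$ we write $\zeta(M)=\log\widetilde Z^Y(M)$.

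By [CHM, Theorem 7.11], surgery on a connected clasper realizing a diagram $J$ changes $\widetilde Z^Y$ by $\pm J$ plus terms of higher degree. In particular:

**(2.1)** If $M\in Y_n\mathcal{IC}$ has class $\mathfrak s_n(\sum_\ell x_\ell)$ with $x_\ell\in\mathcal A^c_{n,\ell}$, then the degree $n$ part of $\zeta(M)$ is $\sum_\ell\pm x_\ell\in\mathcal A^c_n\otimes\mathbb Q$.

For a rational homology sphere $Q$, let $Z(Q)$ be the LMO invariant in the Århus normalization [BGRT]. It is multiplicative under connected sum and agrees with $\widetilde Z$ on integral homology spheres. Its part of degree at most $k$ vanishes on $\mathcal F_{k+1}(Q)$ [M2].

### Vogel's zero divisor

Vogel's algebra $\Lambda$ contains an element $r\neq0$ of degree 15 with $tr=0$ ([V, §8]; see also [PM, Corollary 2 and the remark after it]). Insert $r$ at a vertex of the two-legged wheel. By [PM, Corollary 2], the result is a combination $S$ of connected diagrams with two labeled legs and 32 trivalent vertices, with the following properties over $\mathbb Q$.

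- **(V1)** Joining the two legs of $S$ gives a nonzero 17-loop element $\bar S$.
- **(V2)** Attaching a trivalent vertex to a leg of $S$ gives zero.

After scaling and absorbing signs by AS, we may write $S=S_1+\dots+S_s$ as a sum of diagrams.

## 3. Branched covers

Let $z(Q)$ be the degree 32 part of $\log Z(Q)$. Fix once and for all a $\mathbb Q$-linear form $w$ on closed diagrams of degree 32 with $w(\bar S)=1$.

Let $O\subset S^3$ be an unknot and put $\chi=\operatorname{lk}(-,O)$. Embed $\mathbf 1$ in $S^3\setminus O$ so that the standard curve $\alpha_1$ has $\chi(\alpha_1)=1$. Replacing $\mathbf 1$ by $M\in\mathcal{IC}$ gives a homology sphere containing $O$. Let $\widetilde M$ be its $p$-fold cyclic cover branched along $O$. This is a rational homology sphere because $p$ is prime. Define
$$\lambda(M)=w\big(z(\widetilde M)\big)\in\mathbb Q,$$
and extend $\lambda$ linearly. Note that $\lambda(\mathbf 1)=0$.

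**Lemma 3.1.** *Let $B\subset S^3\setminus O$ be a regular neighborhood of a Y-graph $G$. There is a framed link $L\subset B$, with $\chi=0$ on each component, such that $B_L\cong B_G$ relative to the boundary.*

*Proof.* This is a standard bordism argument (compare [CGO]). If $\chi$ vanishes on $B$, take the link that defines the surgery. Otherwise divide $\chi|_B$ by an integer so that it maps $\pi_1B$ onto $\mathbb Z$.

The class $\chi$ extends over $B_G\cup_\partial(-B)$ and also maps $\pi_1B_G$ onto $\mathbb Z$. Since $\Omega_3(S^1)=0$, there is a cobordism rel boundary from $B$ to $B_G$ over which $\chi$ extends. We may assume it has only handles of index 1, 2 and 3.

The level above the 1-handles is $B\,\#\,a(S^1\times S^2)$ for some $a$. By surjectivity we can slide the feet of the 1-handles until $\chi$ vanishes on each new $S^1$ factor. This level, with its class $\chi$, is then also obtained from $B$ by attaching 2-handles along a 0-framed unlink. Replace the 1-handles by these 2-handles, and treat the 3-handles in the same way from the other end.

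The new cobordism has only 2-handles, and $\chi$ extends over it. Its attaching link is the required $L$. ∎

**Lemma 3.2.** *There are constants $D\in\mathbb Z_{>0}$ and $\kappa\in\mathbb Q$, depending only on $w$, with the following property. For every framed link $L\subset S^3$ there is a polynomial $F_L$ of degree at most 48, with coefficients in $\frac1D\mathbb Z$, such that*
$$w\big(z(S^3_{L'})\big)=F_L(X_{L'})-\kappa\,|L'|$$
*for every sublink $L'$ with invertible linking matrix. Here $|L'|$ is the number of components, and $X_{L'}$ is the inverse linking matrix of $L'$, extended by zero to all components of $L$.*

*Proof.* We recall the Århus formula [BGRT]. Present $L$ as the closure of a string link. Its normalized Kontsevich integral, after symmetrization, is the product of an exponential of struts and a series $P_L$ without struts. Let $I_L(X)$ be the sum of all ways of joining the legs of $P_L$ in pairs, a pair colored $x,y$ having weight $-X_{xy}$.

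Deleting components of $L$ deletes the diagrams with legs of those colors. Hence
$$\log Z(S^3_{L'})=\log I_L(X_{L'})-\sigma_+(L')\log I_+-\sigma_-(L')\log I_- .$$
Here $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix, and $I_\pm$ are the values for the $\pm1$-framed unknots.

Taking the mirror image multiplies a closed diagram of degree $2m$ by $(-1)^m$. So $\log I_+$ and $\log I_-$ agree in degree 32, and their contribution is $-\kappa|L'|$.

A closed diagram of degree 32 has 48 edges, so the degree 32 part of $\log I_L(X)$ has degree at most 48 in $X$. It involves only diagrams of $P_L$ with at most 32 trivalent vertices, hence with at most 96 legs.

With a rational associator, the Kontsevich integral is a product of cablings of finitely many fixed series of the form $1+(\text{higher terms})$. A diagram of bounded size involves boundedly many nonconstant factors and boundedly many strands. So its coefficient has a denominator dividing an integer independent of $L$. This remains true after symmetrizing, removing the struts, taking the logarithm and applying $w$. ∎

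**Proposition 3.3.** *If $n\ge2$ and $x\in\mathcal F_n(\mathbf 1)$, then*
$$v_p(\lambda(x))\ \ge\ \frac{n-96}{p-1}-48-v_p(D).$$

*Proof.* We may assume $x=[\mathbf 1;G]$, where $G$ has exactly $n$ components, with disjoint neighborhoods $B_i$. Choose $L_i\subset B_i$ by Lemma 3.1. The $p$-fold cover of $S^3$ branched along $O$ is $S^3$. The manifold $\widetilde{\mathbf 1_{G_J}}$ is obtained from it by surgery on the preimage $\widetilde L_J$ of $\bigcup_{i\in J}L_i$.

*Step 1: the equivariant linking matrix.* Let $u$ generate the deck group. We work over $\mathbb Z_p[u]/(u^p-1)$, with augmentation ideal $\mathfrak a=(u-1)$. Expanding $(1+(u-1))^p=1$ gives $\mathfrak a^p\subset p\,\mathfrak a$. Therefore
$$\text{every coefficient of an element of }\mathfrak a^k\text{ has valuation at least }\frac k{p-1}-1.\tag{3.1}$$

Choose one lift of each link component, and let $A$ be the matrix with entries $\sum_j\operatorname{lk}(\tilde x,u^j\tilde y)\,u^j$. Write $A_{ij}$ for its blocks and $A_J=(A_{ij})_{i,j\in J}$. The linking matrix of $\widetilde L_J$ is obtained from $A_J$ by replacing each entry by the corresponding circulant matrix. So the entries of its inverse are the coefficients of the entries of $A_J^{-1}$.

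Modulo $\mathfrak a$, the block $A_{ii}$ is the linking matrix of $L_i$, which is unimodular. Since $\mathfrak a$ is topologically nilpotent, $A_{ii}$ is invertible.

*Step 2: the off-diagonal blocks.* Choose a free basis of $\pi_1B_i$ such that $\chi$ is nonzero on at most one element. The basis elements with $\chi=0$ normally generate $\ker\chi$. So each lifted component of $L_i$ is homologous, in the preimage of $B_i$, to a $\mathbb Z[u]$-combination of lifts of these elements. Let $U_i$ be the matrix of coefficients. Then there are matrices $W_{ij}$ with
$$A_{ij}=U_iW_{ij}U_j^*\qquad(i\ne j),$$
where $*$ is transposition followed by $u\mapsto u^{-1}$.

Put $T_i=U_i^*A_{ii}^{-1}U_i$. Modulo $\mathfrak a$, the columns of $U_i$ are the linking numbers of $L_i$ with curves in $S^3\setminus B_i$ that are Alexander dual to the chosen basis. So, modulo $\mathfrak a$, the matrix $-T_i$ is the change in the linking matrix of these curves under surgery on $L_i$. That surgery is a Y-surgery, so the change is zero. Thus $T_i$ has entries in $\mathfrak a$.

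*Step 3: expansion.* We have
$$A_J^{-1}=\sum_{k\ge1}(-1)^{k-1}\sum A_{i_1i_1}^{-1}A_{i_1i_2}A_{i_2i_2}^{-1}\cdots A_{i_{k-1}i_k}A_{i_ki_k}^{-1},$$
where the inner sum is over $i_1,\dots,i_k\in J$ with consecutive indices distinct. A term of length $k$ contains the factors $T_{i_2},\dots,T_{i_{k-1}}$. By (3.1), its coefficients have valuation at least $\frac{k-2}{p-1}-1$. In particular the series converges. Each term depends on $J$ only through the condition that its indices lie in $J$.

Substitute this series into Lemma 3.2, applied to the full lifted link, and take the alternating sum over $J$. The term $\kappa|\widetilde L_J|$ is additive in $J$, so it cancels because $n\ge2$.

A product of $m\le48$ terms of the series cancels unless its indices cover $\{1,\dots,n\}$. In that case the lengths add up to at least $n$, and the product has valuation at least $\frac{n-2m}{p-1}-m$. ∎

**Lemma 3.4.** *Let $\Gamma$ be a connected graph clasper in $M\in\mathcal{IC}$. Then $\lambda(M_\Gamma)=\lambda(M)$ in each of the following cases:*

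*(a) $\Gamma$ has at least 18 loops;*

*(b) $\Gamma$ has 17 loops, no leaves, and a cycle on which $\chi=1$.*

*Proof.* It suffices to write $\widetilde{M_\Gamma}-\widetilde M$ as a combination of brackets with more than 32 components.

(a) Let $\ell$ be the number of loops. After the hanging trees are pruned, the underlying graph has $2\ell-2\ge34$ trivalent vertices. Cut $\Gamma$ into Y-graphs. The Y-graphs at these $2\ell-2$ vertices have all their leaves in Hopf pairs.

Let $M'$ be the result of surgery on the other Y-graphs. Then $M_\Gamma-M$ is the bracket in $M'$ of these $2\ell-2$ Y-graphs. The class $\chi$ vanishes on each of them, so each lifts to $p$ disjoint Y-graphs in $\widetilde{M'}$. An alternating sum over $2\ell-2$ disjoint groups of Y-graphs lies in $\mathcal F_{2\ell-2}(\widetilde{M'})$.

(b) Here $\chi$ vanishes on every Y-graph of $\Gamma$. So $\widetilde{M_\Gamma}$ is obtained from $\widetilde M$ by surgery on the preimage of $\Gamma$. This preimage is a connected graph clasper with $32p>32$ nodes. ∎

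## 4. A homology cylinder invisible up to 17 loops

Call a series of connected diagrams *high* if all its terms have at least 18 loops.

We use the decomposition from the proof of [CHM, Theorem 7.11]. Let $H\subset\mathbf 1$ be a genus $k$ handlebody, and let $T\subset H$ be a clasper whose $k$ leaves run along the $k$ handles. Join $H$ to the bottom of $\mathbf 1$ by a tube and remove it. This gives a Lagrangian cobordism $P$ from genus $g$ to genus $g+k$, with
$$\mathbf 1_T=(\mathrm{Id}_g\otimes H_T)\circ P,\qquad \mathbf 1=(\mathrm{Id}_g\otimes\varepsilon^{\otimes k})\circ P .$$
The bottom-top tangle of $P$ has one extra bottom component for each handle. By these two identities, $\zeta(\mathbf 1_T)$ is the sum of the connected gluings that use at least one piece of $\log\widetilde Z(H_T)$.

Suppose that two leaves $h,h'$ of $T$ form a Hopf pair in $\mathbf 1$. Then:

**(4.1)** A piece of $\log\widetilde Z(P)$ has an $h$-leg if and only if it has an $h'$-leg.

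Indeed, composing with $\varepsilon$ at $h'$ deletes that tangle component and kills exactly the diagrams with an $h'$-leg. The component $h$ then becomes a split trivial arc, that is, a factor $\eta$. So no $h$-legs remain. The converse is symmetric.

**Lemma 4.1.** *If a connected graph clasper $\Gamma\subset\mathbf 1$ has at least 18 loops, then $\zeta(\mathbf 1_\Gamma)$ is high.*

*Proof.* Cut $\ell\ge18$ edges by Hopf pairs $(h_i,h_i')$ to obtain a tree clasper $T$, with regular neighborhood $H$. Composing $H_T$ with $\eta$ at any handle makes the corresponding leaf bound a disk, which trivializes the surgery. So every piece of $\log\widetilde Z(H_T)$ has a leg of every color.

Given a connected gluing, form the graph whose vertices are its pieces and whose edges are the glued pairs of legs. Fix $i$. The edges colored $h_i$ or $h_i'$ form a nonempty subgraph. By (4.1) and the previous paragraph, all its vertices have valence at least 2, so it contains a cycle.

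These $\ell$ cycles are edge-disjoint, hence independent in homology. So the glued diagram has at least $\ell$ loops. ∎

Now take a ball in $\mathbf 1$ and an arc with both ends on the ball that runs once along $\alpha_1$. Cut the arc by a Hopf pair $(h,h')$, and let $H$ be a genus 2 neighborhood of the result.

Realize each $S_i$ by a clasper $T_i\subset H$ with leaves $h,h'$. After inserting a half twist if necessary,
$$\log\widetilde Z(H_{T_i})=S_i+(\text{degree}>32).$$
Put $M_i=\mathbf 1_{T_i}$. Rejoining the Hopf pair shows that $M_i$ is obtained by surgery on a clasper of the type in Lemma 3.4(b).

**Lemma 4.2.** *There is a sign $\epsilon$ such that $\zeta(M_1\circ\dots\circ M_s)-\epsilon\bar S$ is high.*

*Proof.* Consider a connected gluing in $\zeta(M_i)$. Let its pieces from $H_{T_i}$ have degrees $n_a\ge32$; all their legs are glued. Let its pieces from $P$ have $\ell_b$ loops and $d_b$ legs colored $h$ or $h'$. By (4.1), $d_b\ge2$. Computing the Euler characteristic, the number of loops of the gluing is
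$$1+\sum_a\frac{n_a}2+\sum_b\Big(\ell_b-1+\frac{d_b}2\Big).$$
This is at least 17. Equality holds only when $S_i$ is glued to a single tree with one $h$-leg and one $h'$-leg.

The cobordism $P$ does not depend on $i$. So the 17-loop part of $\sum_i\zeta(M_i)$ is $S$ glued to a sum of such trees. Trees with a trivalent vertex contribute zero by (V2). The strut has coefficient $\epsilon=\pm1$, the linking number of $h$ and $h'$, and contributes $\epsilon\bar S$.

Finally, $\zeta$ of the product differs from $\sum_i\zeta(M_i)$ by gluings of two or more pieces, each with at least 17 loops. These are high. ∎

By surgery on leafless claspers of degree 32, choose a homology sphere $Q$ that is $Y_{32}$-equivalent to $S^3$ and has $z(Q)=-\epsilon\bar S$. Put
$$X=(M_1\circ\dots\circ M_s)\,\#\,Q\ \in Y_{32}\mathcal{IC}.$$
Connected closed diagrams of degree greater than 32 have at least 18 loops. Hence $\zeta(X)$ is high.

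## 5. Proof of Theorem A

Call $M\in\mathcal{IC}$ *admissible of multiplicity $E$* if it is a product, in some order, of $E$ copies of $X$ and of any number of cylinders $\mathbf 1_\Gamma$, where each $\Gamma$ is connected with at least 18 loops. Such an $M$ satisfies
$$\zeta(M)\text{ is high},\qquad \lambda(M)=-\epsilon\,pE.\tag{5.1}$$
The first statement follows from §4, since gluing does not destroy loops. For the second, remove the claspers one at a time using Lemma 3.4. What remains is $\mathbf 1\,\#\,Q^{\#E}$, whose branched cover is $Q^{\#pE}$.

We now construct admissible elements $X_n\in Y_n\mathcal{IC}$ of multiplicity $e_{32}\cdots e_{n-1}$, starting with $X_{32}=X$.

Given $X_n$, write its class in $\mathrm{gr}_n$ as $\mathfrak s_n(x'+x'')$, where $x'$ has at most 17 loops and $x''$ has at least 18. Since $\zeta(X_n)$ is high, (2.1) shows that $x'$ is a torsion element. Realize $-x''$ by a product $M''\in Y_n\mathcal{IC}$ of surgeries on claspers with at least 18 loops. The class of $X_n\circ M''$ is the torsion element $\mathfrak s_n(x')$. Therefore
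$$X_{n+1}=(X_n\circ M'')^{e_n}$$
lies in $Y_{n+1}\mathcal{IC}$, and it has the required multiplicity.

For $N\ge32$, apply Proposition 3.3 to $X_{N+1}-\mathbf 1\in\mathcal F_{N+1}(\mathbf 1)$. With (5.1) this gives
$$v_p(e_{32}\cdots e_N)\ \ge\ \frac{N-95}{p-1}-49-v_p(D).$$
The main inequality follows with $c=144+\log_2D$, and it is trivial for $N<32$.

Statement 1 is immediate. If $p\nmid D$, the right side above is positive for $N=49p+47$, which proves statement 2. Statement 3 follows from $v_p(N!)\le N/(p-1)$ and $\prod_{p\le N}p\le4^N$. ∎

## 6. Three-loop diagrams

From now on $p$ is odd and $R=\mathbb Z_{(p)}$.

Draw the tetrahedron graph $K_4$ on the oriented sphere, with counterclockwise cyclic orders. Evaluation on the four face boundaries identifies $H^1(K_4;\mathbb Z)$ with $\{y=(y_0,\dots,y_3)\in\mathbb Z^4:\sum y_i=0\}$. We need two observations.

**(T1)** The reflection exchanging faces $i$ and $j$ reverses all four cyclic orders. It acts on $H^1$ as minus the transposition $(i\,j)$, so it has determinant $+1$. These reflections generate $\operatorname{Aut}K_4$.

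**(T2)** Collapse the edge between faces 2 and 3. These faces become bigons, with edges $c,d$ and $a,b$ respectively. The automorphism $\tau$ of the collapsed graph that exchanges $a$ and $b$ acts by
$$\tau^*y=(y_0+y_3,\ y_1+y_3,\ y_2,\ -y_3),$$
with determinant $-1$. The three resolutions of the 4-valent vertex are $K_4$, its transport $\tau K_4$, and the *necklace*, a square with two opposite edges doubled. The IHX relation reads
$$K_4+\tau K_4=\pm\,\text{necklace}.$$
To check the sign, write IHX in Lie notation as
$$\langle[a,c],[b,d]\rangle-\langle[b,c],[a,d]\rangle=\langle[a,b],[c,d]\rangle .$$
The map $\tau$ carries the first diagram to the second, and it reverses only the cyclic order at the far end of $a$ and $b$.

**Lemma 6.1.** *Suppose that elements $\langle\Gamma,y\rangle$ of an $R$-module are given for all vertex-oriented trivalent graphs $\Gamma$ with four vertices and all $y\in H^1(\Gamma;\mathbb Z)$. Suppose they are invariant under isomorphism and satisfy AS and IHX, where the three cohomology groups in IHX are identified by collapsing the edge. Then $\langle\Gamma,y\rangle=\langle\Gamma,-y\rangle$.*

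*Proof.* The differences $\delta(\Gamma,y)=\langle\Gamma,y\rangle-\langle\Gamma,-y\rangle$ satisfy the same relations.

If $\Gamma$ has a bridge, it has one with an endpoint on a cycle. IHX at that bridge expresses $\Gamma$ through graphs with fewer bridges. So we may assume that $\Gamma$ is two theta graphs, the necklace, or $K_4$.

In the first two cases, a reflection of the plane acts as $-1$ on $H^1$ and reverses four cyclic orders. Hence $\delta=0$.

Write $\delta(y)=\delta(K_4,y)$. By (T1), $\delta$ is alternating in $y_0,\dots,y_3$. By (T2), $\delta(\tau^*y)=-\delta(y)$. We now use Selling's reduction. The map $\tau^*$ changes $\sum y_i^2$ by $-2y_2y_3$. So we can decrease $\sum y_i^2$ whenever two coordinates have positive product. When no such pair exists, two coordinates are zero, and then $\delta(y)=0$ because $\delta$ is alternating. ∎

Let $\mathcal B_{n,\ell}\subset R\otimes\mathcal A^c_{n,\ell}$ be the direct summand spanned by diagrams whose legs all have the color $1^-$.

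**Lemma 6.2.** *For odd $d$ there is a surjection $W:\mathcal B_{d+4,3}\to R\otimes C_d$.*

*Proof.* Orient $H^1(K_4)$ for the planar cyclic orders, and reverse this orientation each time a cyclic order is reversed. By (T1), every vertex-oriented graph isomorphic to $K_4$ then has a well-defined orientation of $H^1$.

A diagram $J$ in $\mathcal B_{d+4,3}$ has $d$ legs. It consists of a trivalent *core* with trees attached along its edges. Put $W(J)=0$ unless the core is $K_4$ and every attached tree is a single leg.

In the remaining case, the cyclic order at the foot of a leg orients the core edge that carries it. The dual cochain of this oriented edge is a class in $H^1(K_4;\mathbb Z)$. Let $W(J)$ be the product of these $d$ classes, mapped to $C_d$ by any orientation-preserving isomorphism $H^1\cong\mathbb Z^3$.

Since $d$ is odd, every element of $GL_3(\mathbb Z)$ of determinant $-1$ acts on $C_d$ as $-1$. So $W$ satisfies AS at core vertices. It clearly satisfies AS at the other vertices, and the self-loop relation.

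For an IHX relation, collapse the central edge, and let $j$ be the number of half-edges at the 4-valent vertex that belong to the core.

- If $j=0$, all three terms vanish.
- If $j=2$, one term vanishes. The other two differ only in the order of two attached trees, and they cancel.
- If $j=3$, the relation holds because the three edges leaving a core vertex add up to a coboundary.
- If $j=4$, either all terms vanish or we are in the situation (T2). There $K_4$ and $\tau K_4$ give the same product of classes and opposite orientations of $H^1$, so they cancel.

The three edges outside a spanning tree give a basis of $H^1$. So every monomial lies in the image. ∎

**Lemma 6.3.** *We have $C_d\otimes\mathbb F_p\ne0$ for some odd $d\le3p^3-4$. The sum of $\dim(C_d\otimes\mathbb F_p)$ over odd $d\le N$ is at least a positive constant times $N^3$ for large $N$.*

*Proof.* The transfer $\operatorname{tr}f=\sum_{\gamma\in SL_3(\mathbb F_p)}f\circ\gamma$ on polynomials of degree $d$ factors through $C_d\otimes\mathbb F_p$.

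Let $q=p^3$, and choose $\xi\in\mathbb F_q^3$ whose coordinates form a basis of $\mathbb F_q$ over $\mathbb F_p$. Its stabilizer in $GL_3(\mathbb F_p)$ is trivial. The polynomial
$$f=\prod_{i=1}^3\big(1-(x_i-\xi_i)^{q-1}\big)$$
is the indicator function of $\xi$ on $\mathbb F_q^3$. So $(\operatorname{tr}f)(\xi)=1$. Also $(\operatorname{tr}f)(-\xi)=0$, because $-1\notin SL_3(\mathbb F_p)$.

Thus $\operatorname{tr}f$ is not an even polynomial. The transfer is therefore nonzero in some odd degree $d\le3q-4$, over $\mathbb F_q$ and hence over $\mathbb F_p$.

The image of the transfer is stable under multiplication by the three Dickson invariants. These are algebraically independent and have the even degrees $p^3-p^i$, $i=0,1,2$. This gives the cubic bound. ∎

## 7. Proof of Theorem B

### 7.1 A double filtration

Let $V=S^1\times D^2\subset\mathbf 1$ be the product of $[-1,1]$ with an annular neighborhood of $\alpha_1$. Let $\mathcal K$ be the monoid of homology cylinders over this annulus. It is commutative, because two subdisks of $D^2$ can be exchanged by an isotopy.

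A *core leaf* is a circle $S^1\times\{x\}$ near $\partial V$, with the product framing. Diagrams with the single color $1^-$ are realized by claspers in $V$ with core leaves.

Call a subset of $V$ *null* if its first homology maps to zero in $H_1(V)$. Let $\mathcal F_{n,k}\subset R\mathcal K$ be the span of the brackets $[V;G]$ with at least $n$ components, at least $k$ of which are null.

Each of (L1)–(L4) takes place in a handlebody $U$, a neighborhood of the Y-graphs involved and of the auxiliary arcs. Suppose we apply such a relation inside a larger Y-link. In each error term all the other components are retained, and the components involved are replaced by a larger number of Y-graphs in $U$. If $U$ is null, these new components are null, and we call the move *null*.

**Lemma 7.1.** *Let $G\subset V$ have $n$ components, $k$ of them null. Modulo $\mathcal F_{n+1,k}$, the bracket $[V;G]$ is a combination of brackets of graph claspers that have only core leaves and have $n$ nodes, at least $k$ of them null. If $k=n$, these claspers have no leaves, and the congruence holds modulo $\mathcal F_{n+1,n+1}$.*

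*Proof.* We apply only null moves to null components, so the errors are as stated.

A leaf that bounds a disk disjoint from the rest of the link, with any framing, makes the bracket zero. Indeed, turning the leaf over inserts a half twist in its edge. Then (L2) applies, and 2 is invertible. By (L3), we can therefore change the framing of a leaf freely.

Using (L3), cut core leaves off the non-null leaves until every leaf is null or a core leaf. Null leaves are null-homotopic in $V$, by homotopies that avoid the core leaves.

Shrink a null leaf $f$ to a small circle. There are three kinds of crossings.

- A crossing with an edge is an instance of (L1) along a small circle.
- At a self-crossing, (L3) splits off a term with a trivial leaf, which is zero.
- At a crossing with another leaf $f'$, (L3) splits off a term in which $f$ is replaced by a small meridian of $f'$.

The fully shrunk term is zero, so only terms of the third kind remain.

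In such a term, shrink $f'$ while fixing a short arc through the meridian $f$. In every term now split off by (L3), the leaf $f$ is trivial, so the term is zero. At the end, $f$ and $f'$ form a Hopf pair.

Repeat this with the remaining null leaves, using homotopies that avoid the Hopf pairs already made. ∎

Let $\mathcal D_n$ be the $R$-module generated by the one-color Jacobi diagrams of degree $n$ without struts, possibly disconnected, that have at most $n-6$ legs, modulo AS and IHX.

**Lemma 7.2.** *For $n\ge5$, realization by claspers defines a surjection $\mathcal D_n\to\mathcal F_{n,5}/\mathcal F_{n+1,5}$.*

*Proof.* The null nodes of a realization are those that carry no leg, so there are at least six. Independence of the realization and the AS relation follow from isotopies and the moves (L1) and (L2). Each such move involves one node. It retains at least five null nodes, so its error lies in $\mathcal F_{n+1,5}$.

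Now consider an IHX relation. If none of its four outer edges is a leg, the move is null. Otherwise the other $n-2$ nodes carry at most $n-7$ legs, so at least five of them are null. In both cases the error lies in $\mathcal F_{n+1,5}$. Thus the map is well defined.

For surjectivity, apply Lemma 7.1 and remove half twists by (L2). Suppose some node carries two core leaves. Exchanging these leaves and using AS at that node shows that the bracket equals its negative. That node is not null, so the errors lie in $\mathcal F_{n+1,5}$, and the bracket is zero in the quotient.

Otherwise a clasper with $d$ leaves has exactly $n-d\ge5$ null nodes. Since $n-d$ is even, $d\le n-6$. ∎

Let $\sigma$ be the orientation-preserving involution $(a,b)\mapsto(\bar a,\bar b)$ of $V=S^1\times D^2$. It acts on $R\mathcal K$ and preserves every $\mathcal F_{n,k}$.

**Lemma 7.3.** *Let $\Gamma\subset V$ realize a connected one-color 3-loop diagram in which no vertex carries two legs. Then $V_\Gamma-V_{\sigma\Gamma}\in\mathcal F_{5,5}$.*

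*Proof.* The clasper has exactly four null nodes. Surgery on the other nodes gives back $V$. So $V_\Gamma-V$ is the bracket of four null Y-graphs in $V$. By Lemma 7.1, it is congruent modulo $\mathcal F_{5,5}$ to a combination of brackets of leafless claspers with four nodes. By (L2), we may take these claspers to be oriented surfaces.

Such a clasper determines a vertex-oriented trivalent graph $\Gamma'$. It also determines the class $y\in H^1(\Gamma';\mathbb Z)$ of the map $\Gamma'\to V\simeq S^1$. Two claspers with the same $(\Gamma',y)$ differ by isotopy, crossing changes between edges, and full twists of edges. The last two operations are null instances of (L1).

We therefore obtain well-defined elements $\langle\Gamma',y\rangle\in R\mathcal K/\mathcal F_{5,5}$. They satisfy AS and IHX, again by null moves. The involution $\sigma$ sends $\langle\Gamma',y\rangle$ to $\langle\Gamma',-y\rangle$, and these are equal by Lemma 6.1. ∎

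### 7.2 The count

Fix $N\ge5$. The image of $\mathcal K$ in $\mathcal{IC}/Y_{N+1}$ is an abelian group. Let $\mathcal G$ be its tensor product with $R$, and let $\mathcal G_n$ be the filtration induced by $Y_n\mathcal{IC}$. Then $\mathcal G_n/\mathcal G_{n+1}\subset R\otimes\mathrm{gr}_n$ for $n\le N$.

Let $\phi:R\mathcal K\to\mathcal G$ be the linear extension of the projection. It kills the square of the augmentation ideal.

By a lemma of Habiro, valid over any compact connected oriented surface [M1, §3.2], the module $\mathcal F_n(V)$ is spanned by products
$$(M_1-M_1')\cdots(M_l-M_l')$$
in $\mathbb Z\mathcal K$, where $M_i$ is $Y_{k_i}$-equivalent to $M_i'$ and $\sum k_i=n$. Hence $\phi(\mathcal F_n(V))\subset\mathcal G_n$.

For $n\ge5$ put $\mathcal P_n=\phi(\mathcal F_{n,5})\subset\mathcal G_n$. We claim the following for $5\le n\le N$.

**(i)** The map $\mathfrak s_n$ on $\mathcal B_{n,\ge4}$ factors as a surjection onto $\mathcal P_n/\mathcal P_{n+1}$, followed by the natural map to $\mathcal G_n/\mathcal G_{n+1}$.

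This follows from Lemma 7.2. A disconnected diagram can be realized in separate layers, so its bracket is a product and is killed by $\phi$. A connected diagram has at most $n-6$ legs exactly when it has at least four loops.

**(ii)** If $n$ is odd, the image of $\mathcal P_5\cap\mathcal G_n$ in $\mathcal G_n/\mathcal G_{n+1}$ contains $\mathfrak s_n(\mathcal B_{n,3})$.

By AS, the module $\mathcal B_{n,3}$ is spanned by diagrams $J$ as in Lemma 7.3. Let $\Gamma$ realize $J$. The involution $\sigma$ reverses the orientation of each of the $n-4$ leaves, which amounts to a half twist on each leg. So $V_{\sigma\Gamma}$ has class $-\mathfrak s_n(J)$. The element $\phi(V_\Gamma-V_{\sigma\Gamma})$ thus lies in $\mathcal P_5\cap\mathcal G_n$ and has class $2\mathfrak s_n(J)$. This proves (ii).

Now set
$$\mathcal Q_n=(\mathcal P_5\cap\mathcal G_n)/\mathcal P_n,$$
so that $\mathcal Q_5=0$. Let $k_n$ and $k'_n$ be the lengths of the kernels of $\mathfrak s_n$ on $\mathcal B_{n,\ge3}$ and on $\mathcal B_{n,\ge4}$. They are finite, and $k_n\le v_p|\ker\mathfrak s_n|$.

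Consider the natural map $\mathcal Q_{n+1}\to\mathcal Q_n$. Its kernel is $(\mathcal P_n\cap\mathcal G_{n+1})/\mathcal P_{n+1}$, which has length at most $k_n'$ by (i). By induction, every $\mathcal Q_n$ has finite length.

Its cokernel is the image of $\mathcal P_5\cap\mathcal G_n$ in $\mathcal G_n/\mathcal G_{n+1}$, modulo $\mathfrak s_n(\mathcal B_{n,\ge4})$. For odd $n$, by (ii), the cokernel contains
$$\mathfrak s_n(\mathcal B_{n,\ge3})/\mathfrak s_n(\mathcal B_{n,\ge4}),$$
which has length $\operatorname{len}\mathcal B_{n,3}-(k_n-k_n')$. Therefore
$$\operatorname{len}\mathcal Q_{n+1}-\operatorname{len}\mathcal Q_n\ \le\ \begin{cases}k_n-\operatorname{len}\mathcal B_{n,3}&\text{if $n$ is odd},\\ k_n&\text{if $n$ is even}.\end{cases}$$

Summing over $5\le n\le N$ and using Lemma 6.2, we obtain
$$\sum_{n\le N}v_p|\ker\mathfrak s_n|\ \ge\sum_{5\le n\le N,\ n\text{ odd}}\operatorname{len}\mathcal B_{n,3}\ \ge\sum_{d\le N-4,\ d\text{ odd}}v_p|C_d| .$$
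The remaining assertions of Theorem B follow from Lemma 6.3. ∎
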